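\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\var}{\operatorname{var}}
\title[KMS states for expansive maps]{KMS states for expansive maps without the Ruelle-Perron-Frobenius theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kumjian and Renault on KMS states for positively expansive exact local homeomorphisms. One counting inequality takes the place of the Ruelle-Perron-Frobenius theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A local homeomorphism $T$ of a compact metric space $X$ has an associated groupoid C*-algebra \cite{d}. Each continuous real function $\varphi$ on $X$ defines a time evolution of this algebra, whose equilibria are its KMS states. For $T$ positively expansive and exact, Kumjian and Renault \cite[Theorem 3.5]{kr} showed that KMS states occur exactly at the inverse temperatures $\beta$ where the pressure $P(T,-\beta\varphi)$ vanishes. They also gave conditions for uniqueness and for non-existence. Their theorem contains earlier results on Cuntz and Cuntz-Krieger algebras (e.g.\ \cite{op,ev,ex}). The purpose of this note is to prove all of it directly from the definitions.

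The proof in \cite{kr} passes from KMS states to quasi-invariant measures, and from these to eigenmeasures of the transfer operator $\cL$. It then quotes three results of Walters \cite{w1,w3}: the identification of the eigenvalue, the uniqueness of the eigenmeasure, and the existence of a positive continuous eigenfunction. Other approaches to some of these steps are known. Neshveyev \cite{n} describes the KMS states for cocycle actions on \'etale groupoid algebras by means of the disintegration theorem (see also \cite{th}). Renault \cite{r2} obtains uniqueness of the eigenmeasure from a sequence of conditional expectations. Cioletti, Lopes and Stadlbauer \cite{cls} obtain it on full shifts by comparing extreme Gibbs measures.

Here the three results of Walters are replaced by Proposition \ref{key}, which traps a sum over separated sets between $\cL^nf(x')$ and a multiple of $\cL^{n+N}f(x)$, for arbitrary points $x$ and $x'$. Integrating it with $f=1$ identifies the eigenvalue. Under the Bowen condition, integrating it with general $f$ gives uniqueness, and its pointwise form gives a strict bound on Birkhoff sums. That bound yields the positivity of the entropy, the non-existence statement, and the control of isotropy needed for uniqueness of the state. No eigenfunction, convergence theorem, adapted metric or ergodic theory is involved. On the operator algebra side, a single identity shows where a KMS state is supported, and the eigenvalue equation then follows from the product of two explicit elements. Apart from the basic properties of groupoid algebras and KMS states recalled below, the only result we quote is the Schauder-Tychonoff theorem.

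Several of the ingredients are classical. The comparison of separated sets by specification is due to Bowen \cite{bo}. Specification for the present maps, and the bounds \eqref{bounds}, are in Walters \cite{w3}. The principle that mutual domination of equilibrium states forces uniqueness comes from one-dimensional statistical mechanics (see \cite[\S 8.3]{ge}, \cite{cls}). Proposition \ref{kms} condenses arguments of \cite[II.5.4]{r1} and \cite[Proposition 3.2]{kr}, and the use of a second preimage in Theorem \ref{bowen}(ii) is adapted from \cite{kr}. Our Theorem \ref{main} is slightly stronger than the original: principality is a conclusion in part (ii), and part (iii) needs only the Bowen condition. These improvements can also be had by inserting into the argument of \cite{kr} the eigenfunction of \cite[Theorem 4.1]{w3}, or the continuous one recently found by Verbitskiy \cite{v}. What is offered here is the simpler proof.

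Section 2 fixes notation and proves the counting inequality and its dynamical consequences. Section 3 treats KMS states and ends with a sign criterion and an example.

\section{Preliminaries}\label{pre}

As in \cite{kr}, $(X,\rho)$ is an infinite compact metric space and $T:X\to X$ is a local homeomorphism with the following two properties. It is {\em positively expansive}: there is $\epsilon_0>0$ such that any two distinct points $x,y$ satisfy $\rho(T^ix,T^iy)>\epsilon_0$ for some $i\ge0$. It is {\em exact}: each non-empty open set is mapped onto $X$ by some positive power of $T$, and hence by all higher powers. In particular $T$ is onto.

For $n\ge 1$ and $f\in C(X;\R)$ put
\begin{gather*}
\rho_n(x,y)=\max_{0\le i<n}\rho(T^ix,T^iy),\qquad
B_n(y,\epsilon)=\{z:\rho_n(y,z)\le\epsilon\},\\
\var_n(f,\epsilon)=\sup\{|f(y)-f(z)|:\rho_n(y,z)\le\epsilon\}.
\end{gather*}
A set is {\em $(n,\epsilon)$-separated} if $\rho_n(y,z)>\epsilon$ for all distinct points $y,z$ in it. Two points of $T^{-n}x$ have the same orbit from time $n$ on, so
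\begin{equation}\label{fibre}
T^{-n}x\ \text{ is $(n,\epsilon_0)$-separated for every } x\in X.
\end{equation}
The compact sets $\{(y,z):\rho_n(y,z)\le\epsilon_0\}$ decrease to the diagonal, so
\begin{equation}\label{shrink}
\sup\{\rho(y,z):\rho_n(y,z)\le\epsilon_0\}\longrightarrow0\qquad(n\to\infty).
\end{equation}

We need the following form of specification.

\begin{prop}\label{spec}
For $0<\epsilon\le\epsilon_0$ there is $N\ge 1$ such that $T^{n+N}B_n(y,\epsilon)=X$ for all $n\ge1$ and $y\in X$.
\end{prop}

\begin{proof}
There is $\eta>0$ such that $\rho(w,Ty)<\eta$ implies $w\in TB_1(y,\epsilon)$. Otherwise we could find $y_k\to y$ and $w_k\to Ty$ with $w_k\notin TB_1(y_k,\epsilon)$, although for large $k$ this set contains the neighborhood $TB_1(y,\epsilon/2)$ of $Ty$.

By \eqref{shrink}, choose $M$ so that $\rho_M\le\epsilon$ implies $\rho<\eta$. If $k\ge M$ and $w\in B_k(Ty,\epsilon)$, then $w=Tz$ with $\rho(y,z)\le\epsilon$, and so $z\in B_{k+1}(y,\epsilon)$. Thus $TB_{k+1}(y,\epsilon)\supset B_k(Ty,\epsilon)$ for $k\ge M$, whence
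$$
T^nB_n(y,\epsilon)\supset T^nB_{n+M}(y,\epsilon)\supset B_M(T^ny,\epsilon).
$$
Cover $X$ by finitely many open $\rho_M$-balls of radius $\epsilon/2$, and choose $N$ so that $T^N$ maps each of them onto $X$. Since $B_M(T^ny,\epsilon)$ contains one of these balls, the result follows.
\end{proof}

For $\psi\in C(X;\R)$ write $\psi_n=\sum_{0\le i<n}\psi\circ T^i$, with $\psi_0=0$. The {\em pressure} of $\psi$ (see \cite[\S 9.1]{w2}) is
$$
P(T,\psi)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log Z_n(\psi_n,\epsilon),
\qquad
Z_n(f,\epsilon)=\sup_E\sum_{y\in E}e^{f(y)},
$$
where $E$ ranges over the $(n,\epsilon)$-separated sets. The topological entropy is $h(T)=P(T,0)$. Since $T$ is a finite covering map, the {\em transfer operator}
$$
\cL_\psi f(x)=\sum_{Ty=x}e^{\psi(y)}f(y)
$$
acts on $C(X)$, and $\cL_\psi^nf(x)=\sum_{T^ny=x}e^{\psi_n(y)}f(y)$. The rest of this section is derived from the next inequality.

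\begin{prop}\label{key}
Let $0<\epsilon\le\epsilon_0/2$ and let $N$ be as in Proposition \ref{spec}. For all $\psi,g\in C(X;\R)$, $x,x'\in X$ and $n\ge1$,
\begin{equation}\label{count}
(\cL_\psi^ne^g)(x')\ \le\ Z_n(\psi_n+g,2\epsilon)\ \le\
e^{N\|\psi\|+\var_n(\psi_n+g,\epsilon)}\,(\cL_\psi^{n+N}e^g)(x).
\end{equation}
\end{prop}

\begin{proof}
The first inequality follows from \eqref{fibre}. For the second, let $E$ be $(n,2\epsilon)$-separated. For each $y\in E$, Proposition \ref{spec} gives $z_y\in B_n(y,\epsilon)$ with $T^{n+N}z_y=x$. These balls are disjoint, so the points $z_y$ are distinct. Moreover
$$
(\psi_n+g)(y)\le(\psi_{n+N}+g)(z_y)+N\|\psi\|+\var_n(\psi_n+g,\epsilon).
$$
Exponentiate and sum over $y\in E$.
\end{proof}

An {\em eigenmeasure} of $\cL_\psi$ is a probability measure $\mu$ on $X$ such that $\mu\circ\cL_\psi=\lambda\mu$ for some $\lambda$. Necessarily $\lambda=\mu(\cL_\psi1)>0$.

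\begin{prop}\label{press}
For every $\psi\in C(X;\R)$ the operator $\cL_\psi$ has an eigenmeasure, and every eigenmeasure has eigenvalue $e^{P(T,\psi)}$. In particular $P(T,\psi)$ is finite.
\end{prop}

\begin{proof}
The map $\mu\mapsto\mu\circ\cL_\psi/\mu(\cL_\psi1)$ is a continuous self-map of the weak* compact convex set of probability measures. By the Schauder-Tychonoff theorem it has a fixed point, which is an eigenmeasure.

Let $\mu$ be any eigenmeasure and $\lambda$ its eigenvalue. Take $g=0$ in \eqref{count} and integrate in $x$ and $x'$ against $\mu$. As $\var_n(\psi_n,\epsilon)\le n\var_1(\psi,\epsilon)$, we get
$$
\lambda^n\le Z_n(\psi_n,2\epsilon)\le e^{N\|\psi\|+n\var_1(\psi,\epsilon)}\lambda^{n+N}.
$$
Take logarithms, divide by $n$, and let $n\to\infty$ and then $\epsilon\to0$. Since $\var_1(\psi,\epsilon)\to0$, this gives $P(T,\psi)=\log\lambda$.
\end{proof}

\begin{defn}
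A function $\psi\in C(X;\R)$ satisfies the {\em Bowen condition} if $\sup_n\var_n(\psi_n,\delta)<\infty$ for some $\delta>0$. It satisfies the {\em Walters condition} if this supremum tends to $0$ with $\delta$.
\end{defn}

The Walters condition implies the Bowen condition. The latter is preserved when $\psi$ is multiplied by a real number or a constant is added to it.

\begin{thm}\label{bowen}
Let $\psi\in C(X;\R)$ satisfy the Bowen condition.
\begin{itemize}
\item[(i)] The operator $\cL_\psi$ has only one eigenmeasure.
\item[(ii)] There is $n\ge1$ such that $\psi_n(x)<nP(T,\psi)$ for all $x\in X$.
\end{itemize}
\end{thm}

\begin{proof}
Subtracting a constant from $\psi$ affects neither assertion, so we assume $P(T,\psi)=0$. Write $\cL=\cL_\psi$. By Proposition \ref{press}, the eigenmeasures are the probability measures with $\mu\circ\cL=\mu$. Fix $\epsilon\le\epsilon_0/2$ with $C=\sup_n\var_n(\psi_n,\epsilon)<\infty$, and put $A=e^{N\|\psi\|+C}$. Then \eqref{count} gives
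\begin{equation}\label{harnack}
(\cL^ne^g)(x')\le A\,e^{\var_n(g,\epsilon)}(\cL^{n+N}e^g)(x).
\end{equation}

(i) Let $\nu$ and $\sigma$ be eigenmeasures. Integrate \eqref{harnack} against $d\nu(x')\,d\sigma(x)$ and let $n\to\infty$. Since $\var_n(g,\epsilon)\to0$ by \eqref{shrink}, we get $\nu(e^g)\le A\sigma(e^g)$ for all $g$, that is, $\nu\le A\sigma$.

Now let $\mu$ and $\nu$ be eigenmeasures. For every eigenmeasure $\sigma$, the measure $\sigma+(\mu-\nu)/A$ is positive by the above, has mass one and is invariant under $\cL$. So it is again an eigenmeasure. A non-empty bounded set cannot be mapped into itself by a non-zero translation, and therefore $\mu=\nu$.

(ii) Take $g=0$ in \eqref{harnack} and integrate against an eigenmeasure, once in $x$ and once in $x'$. This gives $\cL^n1\le A$ and $\cL^{n+N}1\ge A^{-1}$ for $n\ge1$. For $n\le N$ we have $\cL^n1\ge e^{-N\|\psi\|}\ge A^{-1}$ because $T$ is onto. Hence
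\begin{equation}\label{bounds}
A^{-1}\le\cL^n1\le A\qquad(n\ge0).
\end{equation}
Choose $m\ge 1$ so that $T^m$ maps each of two disjoint open sets onto $X$. Then for every $x$ there is $x'\ne x$ with $T^mx'=T^mx$. With $\kappa=A^{-2}e^{-2m\|\psi\|}$, the bounds \eqref{bounds} give
$$
\cL^{n+m}1(T^mx)\ge e^{\psi_m(x)}\cL^n1(x)+e^{\psi_m(x')}\cL^n1(x')
\ge(1+\kappa)\,e^{\psi_m(x)}\cL^n1(x).
$$
By induction on $k$,
$$
(1+\kappa)^ke^{\psi_{km}(x)}\le\cL^{km}1(T^{km}x)\le A .
$$
Thus $\psi_{km}<0$ on $X$ as soon as $(1+\kappa)^k>A$.
\end{proof}

\begin{cor}\label{per}
We have $h(T)>0$. If $\psi$ satisfies the Bowen condition and $T^px=x$ with $p\ge1$, then $\psi_p(x)<pP(T,\psi)$.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{bowen}(ii) for $\psi=0$. For the second, add the inequalities of Theorem \ref{bowen}(ii) at the points $T^{jn}x$, $0\le j<p$. This gives $n\psi_p(x)=\psi_{np}(x)<npP(T,\psi)$.
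\end{proof}

\section{KMS states}\label{C*}

The groupoid $G=G(X,T)$ is the union of the compact open sets
$$
G_{m,n}=\{(x,m-n,y):T^mx=T^ny\}\qquad(m,n\ge0),
$$
each carrying the topology it inherits from $X\times X$. Its product is $(x,k,y)(y,l,z)=(x,k+l,z)$, the range and source of $(x,k,y)$ are $x$ and $y$, and the unit space $G_{0,0}$ is identified with $X$. The algebra $C^*(G)$ is the enveloping C*-algebra of $C_c(G)$ with the operations
$$
(a*b)(\gamma)=\sum_{\gamma_1\gamma_2=\gamma}a(\gamma_1)b(\gamma_2),
\qquad a^*(\gamma)=\overline{a(\gamma^{-1})}
$$
(see \cite[Chapter II]{r1}). Juxtaposition of functions will always mean the pointwise product. The algebra $C(X)$ is a unital subalgebra of $C^*(G)$. Evaluation at $x\in X$ is a vector state of the regular representation on $\ell^2(s^{-1}(x))$, so each probability measure $\mu$ on $X$ defines a state $\omega_\mu$ of $C^*(G)$ with $\omega_\mu(a)=\mu(a|_X)$ for $a\in C_c(G)$.

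Fix $\varphi\in C(X;\R)$. The cocycle $c_\varphi(x,m-n,y)=\varphi_m(x)-\varphi_n(y)$ defines a one-parameter automorphism group $\alpha$ of $C^*(G)$, given on $C_c(G)$ by $\alpha_t(a)=e^{itc_\varphi}a$. If $\gamma=(x,m-n,x)$ with $m>n$, then $z=T^nx$ is fixed by $T^{m-n}$ and $c_\varphi(\gamma)=\varphi_{m-n}(z)$. Every isotropy element outside $X$ has this form up to inversion. Hence the groupoid $c_\varphi^{-1}(0)$ is {\em principal}, that is, has trivial isotropy, if and only if
\begin{equation}\label{principal}
\varphi_p(z)\ne0\quad\text{whenever } T^pz=z,\ p\ge1.
\end{equation}

\begin{defn}
A state $\omega$ of $C^*(G)$ is a {\em KMS state} for $\alpha$ at inverse temperature $\beta\in\R$ if $\omega(a*b)=\omega(b*\alpha_{i\beta}(a))$ for every $b$ and every $\alpha$-entire $a$.
\end{defn}

It is enough to check this identity for $a,b$ in a dense $\alpha$-invariant $*$-subalgebra of entire elements \cite[Definition 5.3.1, Proposition 5.3.7]{br}. We use $C_c(G)$, on which $\alpha_{i\beta}(a)=e^{-\beta c_\varphi}a$.

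\begin{prop}\label{kms}
Let $\beta\in\R$ and $\cL=\cL_{-\beta\varphi}$.
\begin{itemize}
\item[(i)] If $\mu$ is a probability measure with $\mu\circ\cL=\mu$, then $\omega_\mu$ is a KMS state at inverse temperature $\beta$.
\item[(ii)] If $\omega$ is a KMS state at inverse temperature $\beta$, then its restriction $\mu$ to $C(X)$ satisfies $\mu\circ\cL=\mu$. If moreover $\beta\ne0$ and $c_\varphi^{-1}(0)$ is principal, then $\omega=\omega_\mu$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\psi=-\beta\varphi$ and $D=e^{-\beta c_\varphi}$, so that $D(x,m-n,y)=e^{\psi_m(x)-\psi_n(y)}$.

(i) For $a,b\in C_c(G)$ let $F(\gamma)=a(\gamma)b(\gamma^{-1})$. The KMS identity for $\omega_\mu$ reads
$$
\int\sum_{r(\gamma)=x}F(\gamma)\,d\mu(x)=\int\sum_{s(\gamma)=y}D(\gamma)F(\gamma)\,d\mu(y).
$$
We have $G_{m,n}\subset G_{m+1,n+1}$, and the sets $G_{m,n}$ with different values of $m-n$ are disjoint. So by linearity we may assume that $F$ is supported in one $G_{m,n}$. Replace $\mu$ by $\mu\circ\cL^m$ on the left and by $\mu\circ\cL^n$ on the right. Both sides become
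$$
\int\sum_{x\in T^{-m}z}\ \sum_{y\in T^{-n}z}e^{\psi_m(x)}F(x,m-n,y)\,d\mu(z).
$$

(ii) For $a\in C_c(G)$ and $g\in C(X;\R)$, the identity $\omega(a*g)=\omega(g*(Da))$ says that
\begin{equation}\label{ideal}
\omega(u_ga)=0,\qquad\text{where } u_g=g\circ s-D\,(g\circ r).
\end{equation}
The common zero set of the real functions $u_g$ is
$$
H=\{\gamma:r(\gamma)=s(\gamma),\ D(\gamma)=1\}.
$$
If the support of $a$ misses $H$, then by compactness some finite sum $u=\sum_ju_{g_j}^2$ is strictly positive on this support. Then $a=\sum_ju_{g_j}a_j$, where $a_j=u_{g_j}a/u$, extended by zero, lies in $C_c(G)$. By \eqref{ideal},
\begin{equation}\label{vanish}
\omega(a)=0\quad\text{whenever the support of $a\in C_c(G)$ misses } H.
\end{equation}

Let $S$ be the indicator function of $G_{1,0}=\{(x,1,Tx):x\in X\}$. For $g\in C(X)$ put $a=(g\circ r)S$. The convolution formula gives
$$
a*S^*=(g\circ r)1_{G_{1,1}},\qquad S^**(Da)=\cL g.
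$$
The function $a*S^*-g$ is supported in the compact set $G_{1,1}\setminus X$, on which $r\ne s$. By \eqref{vanish} and the KMS identity,
$$
\mu(g)=\omega(a*S^*)=\omega(S^**(Da))=\mu(\cL g).
$$
Finally, if $\beta\ne0$ and $c_\varphi^{-1}(0)$ is principal, then $H=X$. Since $X$ is open and closed in $G$, \eqref{vanish} applies to $a-a|_X$ for every $a\in C_c(G)$. Hence $\omega=\omega_\mu$.
\end{proof}

We can now prove \cite[Theorem 3.5]{kr}, with the weaker hypotheses in (ii) and (iii) announced in the introduction.

\begin{thm}\label{main}
Let $T$ be a positively expansive exact local homeomorphism of an infinite compact metric space $X$. Let $\varphi\in C(X;\R)$, and let $\alpha$ be the action on $C^*(G(X,T))$ defined by $c_\varphi$.
\begin{itemize}
\item[(i)] The inverse temperatures at which $\alpha$ has a KMS state are exactly the solutions $\beta\in\R$ of $P(T,-\beta\varphi)=0$.
\item[(ii)] If $\varphi$ satisfies the Bowen condition and $P(T,-\beta\varphi)=0$, then $c_\varphi^{-1}(0)$ is principal and there is exactly one KMS state at inverse temperature $\beta$.
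\item[(iii)] If $\varphi$ satisfies the Bowen condition (for instance, the Walters condition) and $c_\varphi^{-1}(0)$ is not principal, then $P(T,-\beta\varphi)>0$ for every $\beta\in\R$, and $\alpha$ has no KMS state.
\item[(iv)] If $\varphi>0$ on $X$ or $\varphi<0$ on $X$, then $P(T,-\beta\varphi)=0$ has exactly one solution $\beta$. It is non-zero, has the sign of $\varphi$, and satisfies
$$
\frac{h(T)}{\sup\varphi}\le\beta\le\frac{h(T)}{\inf\varphi}.
$$
KMS states exist only at this $\beta$, and there is exactly one if $\varphi$ also satisfies the Bowen condition.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Proposition \ref{kms}, a KMS state at $\beta$ exists if and only if $\cL_{-\beta\varphi}$ has an eigenmeasure with eigenvalue $1$. By Proposition \ref{press}, this holds if and only if $P(T,-\beta\varphi)=0$.

(ii) Since $h(T)>0$, we have $\beta\ne0$. Corollary \ref{per} gives $-\beta\varphi_p(z)<0$ whenever $T^pz=z$, so \eqref{principal} holds. By Proposition \ref{kms}(ii), every KMS state at $\beta$ equals $\omega_\mu$ for an eigenmeasure $\mu$ of $\cL_{-\beta\varphi}$. There is only one such $\mu$ by Theorem \ref{bowen}(i), and existence is given by (i).

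(iii) By \eqref{principal} there are $z$ and $p\ge1$ with $T^pz=z$ and $\varphi_p(z)=0$. Corollary \ref{per}, applied to $-\beta\varphi$, gives $0<pP(T,-\beta\varphi)$. Now use (i).

(iv) Put $Q(\beta)=P(T,-\beta\varphi)$, $a=\inf\varphi$ and $b=\sup\varphi$. Since $na\le\varphi_n\le nb$, the definition of pressure gives
\begin{equation}\label{slope}
a\le\frac{Q(\beta')-Q(\beta)}{\beta-\beta'}\le b\qquad(\beta\ne\beta').
\end{equation}
As $ab>0$, the function $Q$ is a continuous monotone bijection of $\R$, so it has exactly one zero $\beta$. We have $\beta\ne0$ because $Q(0)=h(T)>0$. Taking $\beta'=0$ in \eqref{slope} gives $a\le h(T)/\beta\le b$, from which the sign of $\beta$ and the stated bounds follow. The last assertions follow from (i) and (ii).
\end{proof}

Under the Bowen condition, the same argument decides exactly when a KMS state exists.

\begin{cor}\label{sign}
Let $\varphi$ satisfy the Bowen condition. Then $\alpha$ has a KMS state if and only if some Birkhoff sum $\varphi_n$ is strictly positive on $X$ or strictly negative on $X$. In that case both the inverse temperature and the state are unique.
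\end{cor}

\begin{proof}
If there is a KMS state at $\beta$, then $P(T,-\beta\varphi)=0$, and Theorem \ref{bowen}(ii) gives $\beta\varphi_n>0$ for some $n$. Conversely, suppose $na\le\varphi_n\le nb$ for some $n\ge1$, with $ab>0$. Then $ka-K\le\varphi_k\le kb+K$ for all $k$, with $K$ independent of $k$. So \eqref{slope} still holds, and we conclude as in Theorem \ref{main}(iv).
\end{proof}

\begin{ex}
Let $T$ be the shift on $\{0,1\}^{\bf N}$. Let $\varphi(x)=\log(4/3)$ if $x$ begins with $01$, and $\varphi(x)=-\log3$ otherwise. It is shown in \cite[Example 3.10]{kr}, by computing a spectral radius, that $\alpha$ has a unique KMS state although $\varphi$ changes sign. Corollary \ref{sign} explains this. The function $\varphi$ is locally constant, so it satisfies the Bowen condition. The points $x$ and $Tx$ cannot both begin with $01$, so $\varphi_2\le\log(4/9)<0$.
\end{ex}

\end{document}
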